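\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.25cm,right=2.25cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\overline\mu}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dtau}{\,\mathrm d\tau}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bv}{\mathbf v}
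\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Stabilization of phase-field equations in the energy norm]{Stabilization in the energy norm of weak solutions\\ to phase-field equations with singular potential\\ under a sharp condition on the mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35D30, 35K55, 35Q35}
\keywords{Cahn--Hilliard equations, Allen--Cahn equation, singular potential, nonlinear diffusion, rough mobility, \L ojasiewicz--Simon inequality, rate of convergence.}

\begin{abstract}
We study weak solutions to the Cahn--Hilliard equation with nonlinear diffusion, the conserved Allen--Cahn equation and the nonlocal Cahn--Hilliard equation, with an analytic singular potential. In smooth domains of dimension two or three, and for a continuous non-degenerate mobility, Grasselli and Poiatti proved that each weak solution converges to one equilibrium in a topology weaker than that of the energy. We prove convergence in the energy norm, with an algebraic rate, in Lipschitz domains of any dimension. The diffusion coefficient may blow up at the pure phases, as in the de Gennes model. The mobility may be any measurable function $m$ such that $m$ and $1/m$ remain bounded in $L^1$. The condition on $1/m$ is sharp: we construct a non-convergent solution for which $m\le1$ and $1/m$ remains bounded in $L^q$ for every $q<1$. The main tool is a \L ojasiewicz--Simon inequality which holds on whole sublevel sets of the energy, needs no separation from the pure phases, and measures the chemical potential in $L^p$ for an arbitrary $p>1$. It also applies when the phase field is coupled to a viscous fluid.
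\end{abstract}

\maketitle

\section{Introduction}

Let a binary mixture fill a bounded domain $\Omega\subset\R^d$, and let $\vp\in[-1,1]$ be the difference of the two concentrations. We are interested in the long-time behaviour of
\begin{align}
&\partial_t\vp=\alpha\Div(m\nabla\mu)-\beta(\mu-\om),\label{P1}\\
&\mu=-\gamma\Div(a(\vp)\nabla\vp)+\frac\gamma2a'(\vp)|\nabla\vp|^2+F'(\vp)-b\vp-J*\vp\label{P2}
\end{align}
in $\Omega\times(0,\infty)$, with $\alpha m\,\partial_{\mathbf n}\mu=\gamma\,\partial_{\mathbf n}\vp=0$ on $\partial\Omega$. Here $m$ is the mobility, $\om$ is the spatial mean of $\mu$, and $F'$ is singular at the pure phases $\pm1$. The standard example is
\begin{equation}\label{log}
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
\end{equation}
The choice $\beta=0$, $J=0$ gives the Cahn--Hilliard equation with nonlinear diffusion. The choice $\alpha=0$, $J=0$, $a=1$ gives the conserved Allen--Cahn equation, and $\beta=\gamma=0$ gives the nonlocal Cahn--Hilliard equation.

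For analytic $F$, convergence to a single equilibrium is proved by means of a \L ojasiewicz--Simon inequality. The usual versions concern states that are strictly separated from $\pm1$ and close to an equilibrium. For nonlinear diffusion, closeness is required in $H^2(\Omega)$, see \cite[Theorem 1.1]{CGGS}. Following Abels and Wilke \cite{AW}, one normally meets these requirements by showing that the solution regularizes. This also gives algebraic rates (see \cite[Proposition 2.7]{MPGGP} for a recent instance).

Grasselli and Poiatti \cite{GP25} avoided regularization by using the inequality only at \emph{good times}, when the dissipation is below a threshold. They obtained convergence in $H^1(\Omega)$ for the Cahn--Hilliard equation with $a=1$, and the method has since been applied to coupled systems \cite{GOPW}. In \cite{GP26} they refined it to treat all three models above. Their setting is a smooth domain with $d\in\{2,3\}$, a mobility $m(\vp)$ with $m\in C([-1,1])$ strictly positive, and a strictly positive analytic $a\in C^2([-1,1])$. They prove convergence in $H^s(\Omega)$, $s<1$, for the two local equations and in $H^s(\Omega)'$ for the nonlocal one \cite[Theorems 3.8, 3.15 and 3.25]{GP26}. No rate is given, and for nonlinear diffusion the case $s=1$ is left open \cite[Remark 3.4]{GP26}.

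We improve these three theorems as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Convergence holds in the energy norm, which is that of $H^1(\Omega)$ for the local equations and of $L^2(\Omega)$ for the nonlocal one. It comes with an algebraic rate, valid at all large times.
\item The mobility need not be continuous, bounded or bounded away from zero. It suffices that $\int_\Omega(m+1/m)\dx$ is bounded in time. If $1/m$ is replaced by $m^{-q}$ with $q<1$, convergence fails.
\item The dimension is arbitrary and $\partial\Omega$ is only Lipschitz. The coefficient $a$ may blow up at $\pm1$, which admits the de Gennes coefficient $a(s)=1/(1-s^2)$ studied in \cite{SP}. In the local case $F$ need not be convex.
\item The same proof covers couplings with the Navier--Stokes equations, which are proposed in \cite{GP26} as further problems.
\end{enumerate}

Our strategy is to prove an inequality that holds for \emph{all} states of bounded energy, so that there is no need to select times. Put $r=\|\mu-\om\|_{L^p(\Omega)}$, where $1<p\le2$. Since $F'$ is singular, the region where $\vp$ is close to $\pm1$ has measure and energy $O(r^p)$. We cut this region off and apply one elliptic resolvent. The resulting state is uniformly close to a separated equilibrium. Its residual is still $O(r)$, and its energy differs from that of $\vp$ by $O(r^p)$. Because $p>1$, such an error is harmless in a \L ojasiewicz inequality. We may take $p=d/(d-1)$ in dimension $d\ge2$, so the $L^1$ norm of $\nabla\mu$ is enough. This explains the condition on $1/m$.

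Several ingredients are classical. The finite-dimensional reduction is due to Simon \cite{Simon} (see also \cite{Chill}). For the passage from a gradient inequality to finite length and rates, see \cite{HJ,Kurdyka,CM}. The change of variable that removes $a$ is the one used in \cite{SP,CGGS,GP26}. In the nonlocal case, our use of convexity is in the spirit of \cite{FIP,GG}. The counterexample uses the familiar fact that successive projections onto slowly turning subspaces lose almost no norm (cf.\ \cite{KP}).

Section \ref{pre} contains the assumptions and the notion of solution. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. Section \ref{concl} lists what is not covered.

\section{Preliminaries}\label{pre}

\subsection{Notation and functional setting}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ pairing, and $p'=p/(p-1)$. We set $J*v(x)=\int_\Omega J(x-y)v(y)\,\mathrm dy$ and
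\[
\|v\|_*=\sup\{(v,w):\ \|w\|_{W^{1,\infty}(\Omega)}\le1\}.
\]
The following consequence of H\"older's inequality is used repeatedly. If $1<p\le2$, then
\begin{equation}\label{interp}
\|h\|_\infty\le C,\quad \|h\|_p\le Cr\qquad\Longrightarrow\qquad\|h\|_2^2+r\|h\|_{p'}\le C'r^p .
\end{equation}

\subsection{Main assumptions}
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Omega\subset\R^d$, $d\ge1$, is a bounded connected Lipschitz domain, and the mean concentration is $k\in(-1,1)$. Moreover $b\in L^\infty(\Omega)$, and $J\in L^1_{\rm loc}(\R^d)$ is even. We put $Kv=bv+J*v$.
\item\label{A2} $F\ge0$ is real analytic in $(-1,1)$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\item\label{A3} Let $A(s)=\int_0^s\sqrt{a(\tau)}\dtau$. One of the following holds.

\emph{Local case:} $\gamma>0$, the function $a>0$ is real analytic in $(-1,1)$, and
\begin{equation}\label{ends}
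1+|A|\le C\sqrt a,\qquad F\le C\big(1+|F'|/\sqrt a\big)\qquad\text{in }(-1,1).
\end{equation}

\emph{Nonlocal case:} $\gamma=0$, $a=1$, and $F''(s)-b(x)\ge\theta>0$ for all $s$ and almost all $x$.
\item\label{A4} $\alpha,\beta\ge0$ and $\alpha+\beta>0$. If $\alpha>0$, then $m:\Omega\times(0,\infty)\to(0,\infty)$ is measurable and
\[
\esssup_{t>0}\int_\Omega\Big(m+\frac1m\Big)\dx<\infty .
\]
\end{enumerate}
At $s=\pm1$, the functions $F$ and $A$ are defined by their limits, which may be infinite.

\begin{remark}\label{examples}
If $F$ is bounded, then \eqref{ends} holds whenever $a$ lies between two positive constants, as in \cite{GP26}. It also holds for $a=(1-s^2)^{-\sigma}$ with any $\sigma\ge0$. If $a$ lies between two positive constants, then \eqref{ends} holds for every convex $F$, bounded or not.

The mobility may depend on the solution. For instance, in the local case the bound on the energy gives \ref{A4} whenever
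\[
m+1/m\le C\big(1+F(\vp)+a(\vp)|\nabla\vp|^2\big).
\]
This includes the degenerate mobility $(1-\vp^2)^n$ with $F=(1-s^2)^{-\sigma}$, $\sigma\ge n>0$.
\end{remark}

\subsection{Weak solutions}
The energy is
\[
E(\vp)=\frac\gamma2\|\nabla A(\vp)\|_2^2+\int_\Omega F(\vp)\dx-\frac12(K\vp,\vp).
\]
It is defined on the set $\cH_k$ of all $\vp$ such that $|\vp|\le1$, $\overline\vp=k$, $F(\vp)\in L^1(\Omega)$ and, in the local case, $A(\vp)\in H^1(\Omega)$. It is bounded below. We measure distances by
\[
\mathsf d(\vp,\psi)=\begin{cases}\|A(\vp)-A(\psi)\|_{H^1(\Omega)}+\|\vp-\psi\|_{H^1(\Omega)}&\text{in the local case},\\ \|\vp-\psi\|_2&\text{in the nonlocal case}.\end{cases}
\]
The two gradient terms in \eqref{P2} add up to $-\gamma\sqrt{a(\vp)}\,\Delta A(\vp)$. This suggests the following definition.

\begin{definition}
A pair $(\vp,\mu)\in\cH_k\times L^1(\Omega)$ is \emph{admissible} if $|\vp|<1$ almost everywhere, $F'(\vp)/\sqrt{a(\vp)}\in L^1(\Omega)$, and
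\begin{equation}\label{adm}
\gamma(\nabla A(\vp),\nabla w)+\int_\Omega\frac{F'(\vp)-K\vp-\mu}{\sqrt{a(\vp)}}\,w\dx=0\qquad\forall w\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
The first term is absent if $\gamma=0$. If $\mu$ is constant, $\vp$ is an \emph{equilibrium}. The set of equilibria is denoted by $\cS$.
\end{definition}

\begin{definition}\label{weak}
A measurable pair $(\vp,\mu)$ is a \emph{global weak solution} if the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item $\vp(t)\in\cH_k$ for all $t\ge0$. For almost all $t$, the pair $(\vp(t),\mu(t))$ is admissible, with $\mu(t)\in W^{1,1}(\Omega)$ if $\alpha>0$.
\item Let $\cD^2=\alpha\int_\Omega m|\nabla\mu|^2\dx+\beta\|\mu-\om\|_2^2$. For all $t\ge0$ and almost all $s\le t$, including $s=0$,
\begin{equation}\label{ei}
E(\vp(t))+\int_s^t\cD^2\dtau\le E(\vp(s)).
\end{equation}
\item For all $w\in W^{1,\infty}(\Omega)$ and $0\le s\le t$,
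\begin{equation}\label{wf}
(\vp(t)-\vp(s),w)=-\int_s^t\big[\alpha(m\nabla\mu,\nabla w)+\beta(\mu-\om,w)\big]\dtau .
\end{equation}
\end{enumerate}
\end{definition}

The solutions considered in \cite[Section 2.3]{GP26}, where the existence results are collected, are of this type. For the nonlocal equation, the energy displayed there corresponds to $b=-J*1$, while the chemical potential corresponds to $b=0$. We use the same $b$ in both. For those solutions, \eqref{ei} then follows from the chain rule for convex functionals.

\section{Main results}\label{main}

\subsection{A global \L ojasiewicz--Simon inequality}

\begin{theorem}\label{LS}
Assume \ref{A1}--\ref{A3}, and let $p\in(1,2]$ and $R\in\R$. There exist a finite nonempty set $\Lambda\subset\R$, an exponent $\vartheta\in(0,1-\frac1p]$ and $C>0$ such that
\begin{equation}\label{LSineq}
\dist(E(\vp),\Lambda)^{1-\vartheta}\le C\|\mu-\om\|_p
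\end{equation}
for every admissible pair $(\vp,\mu)$ with $E(\vp)\le R$.
\end{theorem}

\begin{remark}
The theorem is false for $p=1$. Suppose $0\in\Omega$, $a=1$, $b=J=0$ and $F''\ge\theta>0$. Let $\vp_\eps=k+\chi(x/\eps)$, where $\chi\ne0$ is small, smooth and compactly supported, with zero integral. In the local case with $d\ge3$, we have $E(\vp_\eps)-E(k)\simeq\eps^{d-2}$ and $\|\mu-\om\|_1\le C\eps^{d-2}$. In the nonlocal case, $E(\vp_\eps)-E(k)\simeq\eps^d$ and $\|\mu-\om\|_p\le C\eps^{d/p}$. So there the restriction $\vartheta\le1-1/p$ is also necessary.
\end{remark}

\subsection{Convergence to equilibrium}

\begin{theorem}\label{conv}
Assume \ref{A1}--\ref{A4} and let $R\in\R$. There exist $\kappa>0$ and $L>0$ with the following property. For every global weak solution with $E(\vp(0))\le R$, we have $\int_0^\infty\cD\,\mathrm dt\le L$, and there is $\psi\in\cS$, with $\|\psi\|_\infty<1$, such that
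\begin{equation}\label{rate}
\mathsf d(\vp(t),\psi)\le Ct^{-\kappa}\qquad\text{for all sufficiently large }t.
\end{equation}
The exponent $\kappa$ depends neither on the solution nor on the mobility, and $L$ depends on the mobility only through the bound in \ref{A4}.
\end{theorem}

The momentum balance of a surrounding fluid matters only through the energy inequality. Let $\bv(t)\in H^1_0(\Omega;\R^d)$ be divergence free, with symmetric gradient $D\bv$. Let the density $\rho$ and the viscosity $\nu$ be measurable and lie between two positive constants.

\begin{corollary}\label{fluid}
Assume \ref{A1}--\ref{A4}. Modify Definition \ref{weak} by adding $\int_s^t(\vp\bv,\nabla w)\dtau$ to the right-hand side of \eqref{wf}, $\frac12\int_\Omega\rho|\bv|^2\dx$ to the energy, and $\int_\Omega\nu|D\bv|^2\dx$ to $\cD^2$. Then Theorem \ref{conv} remains true, with $L$ depending also on the bounds for $\rho$ and $\nu$. In addition, $\|\bv(t)\|_2\le Ct^{-\kappa}$ for large $t$.
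\end{corollary}

This applies to weak solutions of conserved Allen--Cahn--Navier--Stokes systems and of local or nonlocal Abels--Garcke--Gr\"un systems, provided that their chemical potential is \eqref{P2} and they satisfy the total energy inequality.

\subsection{Optimality of the condition on the mobility}

\begin{theorem}\label{sharp}
Let $\Omega=(0,1)^d$, $\alpha=1$, $\beta=0$, $a=1$, $J=0$, $k=0$ and $b=\theta_0$. Let $F$ be given by \eqref{log}, with $0<\theta<\theta_0<\theta+\gamma\pi^2$. There is a measurable mobility $0<m\le1$, bounded away from zero on each bounded time interval, such that
\[
\sup_{t>0}\int_\Omega m^{-q}\dx<\infty\qquad\forall q\in(0,1),
\]
and there is a global weak solution for which $\vp(t)$ has no limit as $t\to\infty$, even in the norm $\|\cdot\|_*$.
\end{theorem}

Thus, for bounded mobilities, a uniform bound on $\int_\Omega m^{-q}\dx$ guarantees convergence if and only if $q\ge1$.

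\section{Proofs of the main results}\label{proofs}

Throughout, $I=A((-1,1))$ and $B=A^{-1}$. By \ref{A3}, the derivative $B'=1/\sqrt{a\circ B}$ is bounded. We write $u=A(\vp)$.

\subsection{The inequality near a separated equilibrium}
Let $Y=L^\infty(\Omega)\times\R$. We regard the second component as the value at an extra point of unit mass, so that $\|\cdot\|_q$ and $(\cdot,\cdot)$ make sense on $Y$. Let $O\subset Y$ be the open set of those $y=(u,\ell)$ for which the essential range of $u$ is a compact subset of $I$.

In the local case, let $\mathsf R=(1-\gamma\Delta)^{-1}$ with the Neumann condition. This operator is symmetric and is a contraction on every $L^q(\Omega)$. In a bounded Lipschitz domain it maps $L^\infty(\Omega)$ boundedly into $C^{0,\sigma}(\overline\Omega)$ for some $\sigma>0$, see \cite{Nittka}. We set $X=\mathsf R(L^\infty(\Omega))\times\R$, with the graph norm. It is compactly embedded in $Y$.

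In the nonlocal case we set $X=Y$. Here $v\mapsto J*v$ is compact from $L^\infty(\Omega)$ to $C(\overline\Omega)$, as one sees by approximating $J$ in $L^1_{\rm loc}$ by smooth kernels.

Define
\begin{align*}
\cL(y)&=E(B(u))-\ell\int_\Omega(B(u)-k)\dx,\qquad\qquad\cG(y)=(-\gamma\Delta u,0)+\cN(y),\\
\cN(y)&=(\cN_1(y),\cN_2(y))=\Big(B'(u)\big[F'(B(u))-KB(u)-\ell\big],\ -\int_\Omega(B(u)-k)\dx\Big).
\end{align*}
The map $\cN:O\to Y$ is analytic. The functional $\cL$ is analytic on $X\cap O$, and its gradient is $\cG$. If $\cG(u_*,\ell_*)=0$, then $B(u_*)$ is an equilibrium with chemical potential $\ell_*$. The operator $D\cN(y)$ is built from multiplication operators, $K$, and operators of rank one. Hence, for every $q\in[1,\infty]$, its $L^q$ operator norm is bounded as long as $\ell$ is bounded and $u$ ranges in a fixed compact subset of $I$. Moreover, $D\cN(y)$ depends continuously on $y\in O$ in that norm.

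\begin{proposition}\label{local}
Let $p\in(1,2]$, and let $y_*\in X\cap O$ satisfy $\cG(y_*)=0$. There are $\vartheta\in(0,1-\frac1p]$, $C>0$ and a neighbourhood $U$ of $y_*$ in $Y$ such that
\[
|\cL(y)-\cL(y_*)|^{1-\vartheta}\le C\|\cG(y)\|_p\qquad\text{for all }y\in X\cap U\text{ with }\|\cG(y)\|_p\le1.
\]
\end{proposition}

\begin{proof}
The operator $\mathsf L=D\cG(y_*):X\to Y$ is symmetric. It is a compact perturbation of an isomorphism. Indeed, in the local case one takes $(v,c)\mapsto(v-\gamma\Delta v,c)$, and in the nonlocal case $(v,c)\mapsto((F''(u_*)-b)v,c)$. So $\mathsf L$ is Fredholm of index zero.

Let $\Pi$ be the orthogonal projection onto $N=\ker\mathsf L\subset Y$. It is bounded in every $L^q$ norm. By symmetry $\mathsf L+\Pi$ is injective, and hence an isomorphism from $X$ onto $Y$. Its inverse is symmetric and bounded on $Y$. It is therefore bounded in the $L^1$ norm by duality, and in the $L^p$ norm by the Riesz--Thorin theorem:
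\begin{equation}\label{inv}
\|h\|_p\le C\|(\mathsf L+\Pi)h\|_p\qquad\forall h\in X.
\end{equation}
The analytic inverse function theorem gives an analytic map $\Psi$, from a neighbourhood of $0$ in $N$ to $X$, with $\Psi(0)=y_*$ and
\[
\cG(\Psi(\xi))+\Pi(\Psi(\xi)-y_*)=\xi .
\]
The function $\Gamma=\cL\circ\Psi$ is analytic on a finite-dimensional space. By \L ojasiewicz's gradient inequality \cite{Loj}, there is $\vartheta_0\in(0,\frac12]$ such that, for small $\xi$,
\begin{equation}\label{fd}
|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta_0}\le C|\nabla\Gamma(\xi)|\le C\|\cG(\Psi(\xi))\|_p .
\end{equation}

Let $y\in X$ be close to $y_*$ in $Y$. Put $\xi=\Pi(y-y_*)$, $h=y-\Psi(\xi)$ and $r=\|\cG(y)\|_p$. Then $\cG(\Psi(\xi))=\Pi h$, so
\[
\cG(y)=(\mathsf L+\Pi)h+\int_0^1\big[D\cN(\Psi(\xi)+\tau h)-D\cN(y_*)\big]h\dtau .
\]
For $U$ small, the last term can be absorbed in \eqref{inv}. This gives $\|h\|_p+\|\cG(\Psi(\xi))\|_p\le Cr$. The trapezoidal rule is exact for the Dirichlet integral, so \eqref{interp} yields
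\[
|\cL(y)-\Gamma(\xi)|\le\tfrac12\big|(\cG(y)+\cG(\Psi(\xi)),h)\big|+C\|h\|_2^2\le Cr^p .
\]
Together with \eqref{fd}, this proves the claim with $\vartheta=\min\{\vartheta_0,1-1/p\}$.
\end{proof}

\subsection{Approximation by separated states}
Fix $R$ and $p\in(1,2]$, and let $s_k=(1+|k|)/2$. For $\vp\in\cH_k$, the mass constraint gives
\begin{equation}\label{mass}
|\{\vp<s_k\}|\ge c,\qquad|\{\vp>-s_k\}|\ge c,
\end{equation}
with $c>0$ depending only on $k$ and $\Omega$. Poincar\'e's inequality holds uniformly for functions that vanish on a set of measure at least $c$. So, in the local case, $u$ is bounded in $H^1(\Omega)$ on $\{E\le R\}$.

The first lemma measures the region near the pure phases.

\begin{lemma}\label{tail}
In the local case there are $s_1\in(0,1)$ and $C>0$ such that every admissible pair with $E(\vp)\le R$ and $r:=\|\mu-\om\|_p\le1$ satisfies $|\om|\le C$ and
\begin{equation}\label{tailest}
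\int_\Sigma\big(1+|\nabla u|^2+F(\vp)\big)\dx\le Cr^p,\qquad\Sigma:=\{|\vp|>s_1\}.
\end{equation}
\end{lemma}

\begin{proof}
The measure of $\{|\vp|<s_k\}$ is bounded below on $\{E\le R\}$. Otherwise, along a sequence, the truncations of $u$ to $[A(-s_k),A(s_k)]$ would converge in $L^2(\Omega)$ to a function in $H^1(\Omega)$ with only two values. By \eqref{mass} both values would be taken on sets of positive measure, which is impossible.

Take $w=\eta(u)$ in \eqref{adm}, where $0\le\eta\in C_c^\infty(I)$ equals $1$ on $[A(-s_k),A(s_k)]$. We get
\[
\om\int_\Omega B'(u)\eta(u)\dx=\gamma\int_\Omega\eta'(u)|\nabla u|^2\dx+\int_\Omega B'(u)\eta(u)\big[F'(\vp)-K\vp-(\mu-\om)\big]\dx .
\]
The right-hand side is bounded, and the integral on the left is bounded below. Hence $|\om|\le C$.

Choose $s_0\in(s_k,1)$, uniformly in the pair, such that $F'(s)\ge2(|\om|+\|K\vp\|_\infty)$ for $s\ge s_0$. Let $w=(u-A(s_0))^+$. We test \eqref{adm} with $\min\{w,n\}$ and let $n\to\infty$, which gives
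\[
\gamma\|\nabla w\|_2^2+\frac12\int_\Omega F'(\vp)B'(u)w\dx\le r\|B'(u)w\|_{p'} .
\]
By \eqref{ends}, $B'(u)w\le C\min\{1,w\}$. Since $p'\ge2$, Poincar\'e's inequality and \eqref{mass} give
\[
\|B'(u)w\|_{p'}\le C\|w\|_2^{2/p'}\le C\|\nabla w\|_2^{2/p'}.
\]
It follows that
\[
\|w\|_{H^1(\Omega)}^2+\int_\Omega F'(\vp)B'(u)w\dx\le Cr^p.
\]
Fix $s_1\in(s_0,1)$. On $\{\vp>s_1\}$ the function $w$ is bounded below by a positive constant. The second condition in \eqref{ends} now gives the desired estimate on this set. The set $\{\vp<-s_1\}$ is treated in the same way, after increasing $s_0$ and $s_1$ if necessary.
\end{proof}

\begin{lemma}\label{approx}
Let $(\vp_n,\mu_n)$ be admissible, with $E(\vp_n)\le R$ and $r_n:=\|\mu_n-\om_n\|_p\to0$. Along a subsequence there are $y_n^\sharp\in X\cap O$ and a zero $y_*=(u_*,\ell_*)\in X\cap O$ of $\cG$ such that $y_n^\sharp\to y_*$ in $Y$ and
\begin{equation}\label{approxest}
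\|\cG(y_n^\sharp)\|_p\le Cr_n,\qquad|E(\vp_n)-\cL(y_n^\sharp)|\le Cr_n^p .
\end{equation}
Moreover, $\vp_n\to\psi:=B(u_*)$ in $L^2(\Omega)$ and $E(\vp_n)\to E(\psi)=\cL(y_*)$. If $r_n=0$, then $y_n^\sharp=(A(\vp_n),\om_n)$.
\end{lemma}

\begin{proof}
We omit the index $n$ in the estimates, all of which are uniform in $n$.

\emph{Local case.} Choose a smooth nondecreasing $T:I\to I$ that is the identity on $[A(-s_1),A(s_1)]$ and has $T'\in C_c^\infty(I)$. Put $\hat u=T(u)$ and $\hat y=(\hat u,\om)$. Then $\hat u$ ranges in a fixed compact interval $I_0\subset I$, and $\hat u=u$ outside $\Sigma$. By \eqref{tailest},
\begin{equation}\label{cut}
\|\vp-B(\hat u)\|_1+|E(\vp)-\cL(\hat y)|\le Cr^p .
\end{equation}
Testing \eqref{adm} with $T'(u)w$, we find
\[
-\gamma\Delta\hat u+\cN_1(\hat y)=g_1+g_2
\]
in the weak sense, with test functions in $H^1(\Omega)\cap L^\infty(\Omega)$. Here
\begin{align*}
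g_1&=T'(u)B'(u)(\mu-\om),\\
g_2&=-\gamma T''(u)|\nabla u|^2+\cN_1(\hat y)-T'(u)B'(u)\big[F'(\vp)-K\vp-\om\big].
\end{align*}
On $\Sigma$ we have $|g_2|\le C(1+|\nabla u|^2)$. Outside $\Sigma$ we have $g_2=B'(u)K(\vp-B(\hat u))$. Therefore
\[
\|g_1\|_p\le Cr,\qquad\|g_2\|_1\le Cr^p .
\]

Now let
\[
u^\sharp=\mathsf R\big(\hat u-\cN_1(\hat y)\big),\qquad y^\sharp=(u^\sharp,\om),\qquad h=\hat u-u^\sharp .
\]
The function $u^\sharp$ is bounded in $C^{0,\sigma}(\overline\Omega)$, so $h$ is bounded in $L^\infty(\Omega)$. Also $h-\gamma\Delta h=g_1+g_2$. Testing with $\mathsf Rv$, $v\in L^\infty(\Omega)$, shows that $h=\mathsf Rg_1+\mathsf Rg_2$. At each point either $|h|\le2|\mathsf Rg_1|$ or $|h|\le2|\mathsf Rg_2|$. Hence
\[
|h|^p\le2^p|\mathsf Rg_1|^p+2\|h\|_\infty^{p-1}|\mathsf Rg_2|,
\]
and so $\|h\|_p\le Cr$. Testing the equation for $h$ with $h$ itself and using \eqref{interp}, we get $\|h\|_{H^1(\Omega)}^2\le Cr^p$.

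Along a subsequence, $y_n^\sharp\to y_*$ in $Y$. As $h_n\to0$ in $L^2(\Omega)$, the limit $u_*$ ranges in $I_0$. So, for large $n$, $u_n^\sharp$ ranges in a slightly larger compact subinterval of $I$. We have
\[
\cG(y^\sharp)=\Big(h+\cN_1(y^\sharp)-\cN_1(\hat y),\ \int_\Omega(\vp-B(u^\sharp))\dx\Big),
\]
which is $O(r)$ in the $L^p$ norm. By Taylor's formula and \eqref{interp},
\[
|\cL(\hat y)-\cL(y^\sharp)|\le\big|(\cG(y^\sharp),(h,0))\big|+C\|h\|_{H^1(\Omega)}^2\le Cr^p .
\]
Together with \eqref{cut}, this proves \eqref{approxest}.

Finally, $\hat u_n-\cN_1(\hat y_n)\to u_*-\cN_1(y_*)$ in $L^2(\Omega)$. Hence $u_n^\sharp\to u_*=\mathsf R(u_*-\cN_1(y_*))$ in $H^1(\Omega)$. Thus $y_*\in X$, $\cG(y_*)=0$ and $\cL(y_n^\sharp)\to\cL(y_*)$. The remaining assertions follow from \eqref{cut} and the bound on $h$.

\emph{Nonlocal case.} We have $\om=F'(\vp)-K\vp-(\mu-\om)$. Integrating over each of the two sets in \eqref{mass} gives $|\om|\le C$. Let $F_x(s)=F(s)-b(x)s^2/2$, and define $u^\sharp$ pointwise by
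\[
F_x'(u^\sharp)=\om+J*\vp .
\]
Put $y^\sharp=(u^\sharp,\om)$ and $h=\vp-u^\sharp$. The inverse of $F_x'$ is $\theta^{-1}$-Lipschitz. So the functions $u_n^\sharp$ are precompact in $L^\infty(\Omega)$, and they range in a fixed compact subset of $(-1,1)$.

Since $F_x'(\vp)-F_x'(u^\sharp)=\mu-\om$, we have $\theta|h|\le|\mu-\om|$. A direct computation gives
\begin{gather*}
\cG(y^\sharp)=\Big(J*h,\int_\Omega h\dx\Big),\\
E(\vp)-\cL(y^\sharp)=\int_\Omega\big[F_x(\vp)-F_x(u^\sharp)-F_x'(u^\sharp)h\big]\dx+\frac12(J*h,h).
\end{gather*}
By convexity, the last integrand lies between $0$ and $(\mu-\om)h$. So \eqref{approxest} follows from \eqref{interp}. The other assertions follow by passing to a subsequence that converges in $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{LS}}
Apply Lemma \ref{approx} with $r_n=0$. It shows that every equilibrium is strictly separated from $\pm1$, and that
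\[
Z=\{y\in X\cap O:\ \cG(y)=0,\ \cL(y)\le R\}
\]
is compact in $Y$. Cover $Z$ by finitely many open sets $U_i$ given by Proposition \ref{local}, with centres $y_i$. Let $\Lambda=\{\cL(y_i)\}$, and let $\vartheta$ be the smallest of the corresponding exponents. If $Z$ is empty, take $\Lambda=\{R\}$ and $\vartheta=1-1/p$.

Suppose that \eqref{LSineq} fails. Then there are admissible pairs with $E(\vp_n)\le R$ and
\[
\dist(E(\vp_n),\Lambda)^{1-\vartheta}>nr_n .
\]
The left-hand side is bounded, so $r_n\to0$. By Lemma \ref{approx}, a subsequence of $y_n^\sharp$ converges to a point of $Z$, and hence eventually lies in one $U_i$. Proposition \ref{local} and \eqref{approxest} give
\[
|E(\vp_n)-\cL(y_i)|\le Cr_n^{1/(1-\vartheta)}+Cr_n^p\le Cr_n^{1/(1-\vartheta)} .
\]
This is a contradiction for large $n$.\qed

\subsection{Proof of Theorem \ref{conv} and Corollary \ref{fluid}}
The next lemma transfers decay from the weak norm to the energy norm. It does not involve $\mu$, so it can be used at every time.

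\begin{lemma}\label{coerc}
Let $\psi\in\cS$ and $R\in\R$. There are $c,C,\eps>0$ such that
\[
c\,\mathsf d(\vp,\psi)^2\le E(\vp)-E(\psi)+C\|\vp-\psi\|_*^2
\]
for all $\vp\in\cH_k$ with $E(\vp)\le R$ and $\|\vp-\psi\|_*\le\eps$.
\end{lemma}

\begin{proof}
Let $u_*=A(\psi)$ and $h=u-u_*$. In the nonlocal case, the equation for $\psi$ and convexity give
\[
E(\vp)-E(\psi)\ge\frac\theta2\|h\|_2^2-\frac12(J*h,h).
\]
Approximating $J$ by a smooth kernel, we get $|(J*h,h)|\le\frac\theta2\|h\|_2^2+C\|h\|_*^2$, and the claim follows.

In the local case, $u_*$ ranges in a compact subset of $I$. Since $B$ is bounded and $F\ge0$, we have pointwise
\[
|\vp-\psi-B'(u_*)h|\le Ch^2,\qquad F(\vp)-F(\psi)\ge F'(\psi)B'(u_*)h-Ch^2 .
\]
Expand $E(\vp)-E(\psi)-\ell_*\int_\Omega(\vp-\psi)\dx$, where $\ell_*$ is the chemical potential of $\psi$ and the last integral vanishes. The terms linear in $h$ cancel by the equation for $\psi$, and
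\begin{equation}\label{gard}
E(\vp)-E(\psi)\ge\frac\gamma2\|\nabla h\|_2^2-C\|h\|_2^2 .
\end{equation}

We claim that, for each $\delta>0$ and all $\vp$ as in the statement with $\eps$ small,
\begin{equation}\label{ehr}
\|h\|_2^2\le\delta\|\nabla h\|_2^2+C_\delta\|\vp-\psi\|_*^2 .
\end{equation}
Otherwise there are $\vp_n$ with $\|\vp_n-\psi\|_*\to0$ and $\|h_n\|_2^2>\delta\|\nabla h_n\|_2^2+n\|\vp_n-\psi\|_*^2$. As $u_n$ is bounded in $H^1(\Omega)$, it converges to $u_*$ in $L^2(\Omega)$. A subsequence of $h_n/\|h_n\|_2$ converges in $L^2(\Omega)$ to some $h_\infty\ne0$. Since $B$ is Lipschitz, $(\vp_n-\psi)/\|h_n\|_2\to B'(u_*)h_\infty\ne0$ in $L^2(\Omega)$. But this sequence tends to zero in $\|\cdot\|_*$. This proves \eqref{ehr}.

Estimates \eqref{gard} and \eqref{ehr} control $\|h\|_{H^1(\Omega)}$. It remains to bound $\nabla(\vp-\psi)$. With $w=\min\{1,|h|\}$, we have
\[
|\nabla(\vp-\psi)|\le C|\nabla h|+Cw|\nabla u_*| .
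\]
Both $u_*$ and $\Delta u_*$ are bounded. Testing the equation for $u_*$ with $u_*w^2$ therefore gives $\|w\nabla u_*\|_2\le C\|w\|_{H^1(\Omega)}\le C\|h\|_{H^1(\Omega)}$.
\end{proof}

We prove the theorem and the corollary together. Let $E_{\rm kin}=\frac12\int_\Omega\rho|\bv|^2\dx$, with $\bv=0$ in the case of the theorem. Take $p=d/(d-1)$ if $d\ge2$, and $p=2$ if $d=1$. When $\alpha>0$, the Sobolev--Poincar\'e and Cauchy--Schwarz inequalities give
\[
\|\mu-\om\|_p\le C\|\nabla\mu\|_1\le C\|1/m\|_1^{1/2}\|\sqrt m\,\nabla\mu\|_2,\qquad\|m\nabla\mu\|_1\le\|m\|_1^{1/2}\|\sqrt m\,\nabla\mu\|_2 .
\]
Using also Korn's inequality for $\bv$, we obtain in all cases
\begin{equation}\label{struct}
\|\mu-\om\|_p+E_{\rm kin}^{1/2}\le C\cD\quad\text{a.e. in time},\qquad\|\vp(t)-\vp(s)\|_*\le C\int_s^t\cD\dtau .
\end{equation}

Let $\mathcal E=E(\vp)+E_{\rm kin}$ and
\[
e(t)=\essinf_{s<t}\Big(\mathcal E(s)+\int_0^s\cD^2\dtau\Big)-\int_0^t\cD^2\dtau .
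\]
By the energy inequality, $\mathcal E(t)\le e(t)\le R$ for every $t>0$, and $\mathcal E=e$ almost everywhere. The function $e$ is nonincreasing, and $e'\le-\cD^2$ almost everywhere. Let $e_\infty$ be its limit.

Take $\Lambda$ and $\vartheta$ from Theorem \ref{LS}. Since $E_{\rm kin}$ is bounded and $\vartheta\le\frac12$, estimate \eqref{struct} gives
\begin{equation}\label{dyn}
\dist(e(t),\Lambda)^{1-\vartheta}\le C\cD(t)\qquad\text{for almost all }t.
\end{equation}
As $\cD\in L^2(0,\infty)$, it follows that $e_\infty\in\Lambda$. Put
\[
\Theta(z)=\int_{e_\infty}^z\dist(\tau,\Lambda)^{\vartheta-1}\dtau ,
\]
which is finite because $\Lambda$ is finite. By \eqref{dyn}, $-(\Theta\circ e)'\ge c\cD$ almost everywhere on $\{e\notin\Lambda\}$. Almost everywhere on $\{e\in\Lambda\}$ we have $e'=0$, and hence $\cD=0$. Since $\Theta\circ e$ is monotone,
\begin{equation}\label{length}
\int_t^\infty\cD\dtau\le C\,\Theta(e(t))\le L .
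\end{equation}

By \eqref{struct} and \eqref{length}, $\vp(t)$ is Cauchy in $\|\cdot\|_*$ as $t\to\infty$. Choose times $t_n\to\infty$ at which the pair is admissible, \eqref{struct} holds, $\mathcal E(t_n)=e(t_n)$ and $\cD(t_n)\to0$. Lemma \ref{approx} shows that the limit is a separated equilibrium $\psi$, with $E(\psi)=e_\infty$.

Let $H=e-e_\infty$. For large $t$ we have $\dist(e,\Lambda)=H$, so that
\[
\|\vp(t)-\psi\|_*\le CH(t)^\vartheta,\qquad H'\le-cH^{2-2\vartheta}\quad\text{a.e.}
\]
As $H$ is monotone, the second inequality gives $H(t)\le Ct^{-1/(1-2\vartheta)}$ if $\vartheta<\frac12$. If $\vartheta=\frac12$, it gives exponential decay. Finally, Lemma \ref{coerc} and $\mathcal E\le e$ yield, for every large $t$,
\[
c\,\mathsf d(\vp(t),\psi)^2+E_{\rm kin}(t)\le H(t)+CH(t)^{2\vartheta}\le CH(t)^{2\vartheta}.
\]
This proves both statements, with $\kappa=\vartheta/(1-2\vartheta)$ if $\vartheta<\frac12$, and with any $\kappa$ otherwise.\qed

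\begin{remark}
If $\beta>0$ or $\inf m>0$, we may take $p=2$ in \eqref{struct}. The proof of Theorem \ref{LS}, applied to sequences that tend to $\psi$, shows that for large times we may use the exponent of Proposition \ref{local} at $\psi$. This is then the exponent $\vartheta_0$ of the reduced function $\Gamma$. In particular, the convergence is exponential when $\ker\mathsf L=\{0\}$.
\end{remark}

\subsection{Proof of Theorem \ref{sharp}}
It is enough to consider $d=1$, since we can add variables on which nothing depends. The idea is to place a thin, almost impermeable wall at a point $\xi$, and to move it back and forth in small steps. A step of size $\delta$ costs energy of order $\delta^2$ only.

\emph{Step 1: setting.} By Wirtinger's inequality and the assumption on $\theta_0$, there is $c>0$ such that
\begin{equation}\label{convex}
E(\tilde\vp)\ge E(\vp)+(\mu,\tilde\vp-\vp)+c\|\tilde\vp-\vp\|_{H^1(\Omega)}^2
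\end{equation}
for all admissible $(\vp,\mu)$ and all $\tilde\vp\in\cH_0$. So $0$ is the only equilibrium, and $E(\vp)\ge c\|\vp\|_{H^1(\Omega)}^2$. Fix $E_0>0$ so small that $\|\vp\|_\infty\le\frac12$ whenever $E(\vp)\le E_0$. All states below have energy at most $E_0$, so the singularity of $F$ plays no role. For admissible pairs of this kind, \eqref{adm} gives
\begin{equation}\label{mom}
|(\mu,1)|+|(\mu,\cos\pi x)|\le C .
\end{equation}
If $m=m(x)$ lies between two positive constants, the equation is the gradient flow of the convex functional $E$ for an equivalent scalar product on the mean-free subspace of $H^1(\Omega)'$. It therefore has a global weak solution that satisfies the energy identity \cite{Brezis}.

For $\xi\in[\frac13,\frac23]$, let $P_\xi\vp$ be the minimizer of $E$ among all $\tilde\vp\in\cH_0$ with $\int_0^\xi\tilde\vp\dx=\int_0^\xi\vp\dx$. Its chemical potential has the form $\ell+\sigma\mathbf 1_{(0,\xi)}$. By \eqref{mom}, $|\ell|+|\sigma|\le C$.

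\emph{Step 2: one wall.} Let $\varrho\ge2$, $\lambda=e^{-\varrho}$ and $W=(\xi,\xi+\lambda)$. Put $m=\lambda/\varrho$ on $W$ and $m=1$ elsewhere. Then $0<m\le1$ and, for $q<1$,
\begin{equation}\label{mq}
\int_0^1m^{-q}\dx\le1+\varrho^qe^{-(1-q)\varrho}\le C_q,
\end{equation}
with $C_q$ independent of $\varrho$. Let $\vp$ be the solution with a given datum $\vp^0$, where $E(\vp^0)\le E_0$. Choose $T\in[\varrho^{1/2},2\varrho^{1/2}]$ at which the pair is admissible and $\cD(T)^2\le E_0\varrho^{-1/2}$. We claim that
\begin{equation}\label{wall}
\|\vp(T)-P_\xi\vp^0\|_{H^1(\Omega)}\to0\qquad\text{as }\varrho\to\infty .
\end{equation}

At time $T$, the variation of $\mu$ is at most $\cD(T)$ outside $W$, and at most $\varrho^{1/2}\cD(T)$ on $W$. So there are constants $\ell',\sigma'$ such that
\[
\|\mu(T)-\ell'-\sigma'\mathbf 1_{(0,\xi)}\|_1\le C\cD(T)\le C\varrho^{-1/4}.
\]
By \eqref{mom}, $|\sigma'|\le C$. Next, use in \eqref{wf} the function that equals $1$ on $(0,\xi)$, is affine on $W$, and vanishes to the right of $W$. Since $\int_Wm\dx=\lambda^2/\varrho$, we get
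\[
\Big|\int_0^\xi(\vp(T)-\vp^0)\dx\Big|\le2\lambda+\varrho^{-1/2}\int_0^T\cD\,\mathrm dt\le2\lambda+\varrho^{-1/2}(TE_0)^{1/2}\le C\varrho^{-1/4}.
\]
Apply \eqref{convex} to $\vp(T)$ and $P_\xi\vp^0$ in both orders, and add the results. The last two estimates give
\[
2c\|\vp(T)-P_\xi\vp^0\|_{H^1(\Omega)}^2\le\big(\mu(T)-\ell-\sigma\mathbf 1_{(0,\xi)},\vp(T)-P_\xi\vp^0\big)\le C\varrho^{-1/4}.
\]
This proves \eqref{wall}.

\emph{Step 3: moving the wall.} Fix a large integer $M$. Let $(\xi_n)_{n\ge1}$ start at $\frac13$ and sweep $[\frac13,\frac23]$ back and forth, with $2^jM$ equal steps in the $j$-th sweep. Then $\sum_n|\xi_{n+1}-\xi_n|^2\le1/M$.

Let $\vp(0)$ be a small nonzero multiple of $\cos\pi x$, and let $t_0=0$. Apply Step 2 repeatedly, with the wall at $\xi_n$ during $(t_{n-1},t_n]$. We obtain times with $t_n\ge t_{n-1}+1$, a mobility satisfying \eqref{mq} at all times, and a global weak solution such that
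\[
\|\vp(t_n)-\psi_n\|_{H^1(\Omega)}\le\frac{2^{-n}}M,\qquad\psi_n:=P_{\xi_n}\vp(t_{n-1}).
\]
Put $h=\psi_{n+1}-\psi_n$. By the definition of $\psi_{n+1}$, we have $|\int_0^{\xi_{n+1}}h\dx|\le2^{-n}/M$. Let $\ell_n+\sigma_n\mathbf 1_{(0,\xi_n)}$ be the chemical potential of $\psi_n$. Then \eqref{convex} gives
\begin{align*}
E(\psi_{n+1})-E(\psi_n)&\ge\sigma_n\int_0^{\xi_n}h\dx+c\|h\|_{H^1(\Omega)}^2\\
&\ge-\frac{C2^{-n}}M-C|\xi_{n+1}-\xi_n|\,\|h\|_{H^1(\Omega)}+c\|h\|_{H^1(\Omega)}^2\\
&\ge-C\Big(\frac{2^{-n}}M+|\xi_{n+1}-\xi_n|^2\Big).
\end{align*}
The function $\psi_1$ is nonzero and does not depend on $M$. So, for $M$ large, $E(\psi_n)\ge\frac12E(\psi_1)>0$ for all $n$.

Suppose that $\vp(t)\to\psi$ in $\|\cdot\|_*$. The $\psi_n$ are bounded in $H^2(\Omega)$, so $\psi_n\to\psi$ in $H^1(\Omega)$, and $E(\psi)>0$. Passing to the limit along the indices with $\xi_n=\frac13$, we see that the chemical potential of $\psi$ is constant on $(0,\frac13)$ and on $(\frac13,1)$. Along those with $\xi_n=\frac23$, we see that it is constant on $(0,\frac23)$. Hence it is constant on $(0,1)$, and $\psi$ is an equilibrium. Thus $\psi=0$, which contradicts $E(\psi)>0$.\qed

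\section{Conclusions and future developments}\label{concl}

For the energies considered here, the \L ojasiewicz--Simon inequality needs neither separation nor additional regularity of the state. Consequently, the three estimates in \eqref{ei} and \eqref{struct} are all that the convergence proof requires from the evolution equation.

Some points are not settled by this paper. We do not prove existence of weak solutions in the full generality of \ref{A1}--\ref{A4}. The results apply to every weak solution that exists. We do not prove uniform convergence, nor the asymptotic separation that \cite{GP26} establishes for the second-order equations. The exponent $\kappa$ is not explicit. We have shown that the integrability required of $1/m$ is optimal, but not that the one required of $m$ is. Finally, the potential \eqref{log} with the mobility $1-\vp^2$ is covered only when \ref{A4} is known to hold along the solution.

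\end{document}
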